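\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ve}{v_\emptyset}

\title{The Jones polynomial and the quantum cluster algebra of a link diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

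\begin{abstract}
Bazier-Matte and Schiffler realized the Alexander polynomial as a specialization of the $F$-polynomial of a module $T(i)$ attached to a link diagram. We show that this is the first case of a theorem about the direct sums $T(i)^r$. For every $r\ge1$, the quantum $F$-polynomial of $T(i)^r$ specializes to the multivariable $U_q(\mathfrak{gl}(r|1))$ invariant of the link. It also specializes to the HOMFLY-PT polynomial at $\ba=q^{r-1}$, with arbitrary one-column colors. Taking $r=3$, we obtain a cluster realization of the Jones polynomial of every link. The proof rests on a formula for these invariants as sums over $r$-tuples of Kauffman states.
\end{abstract}
\maketitle

\section{Introduction}

We recover the Jones, HOMFLY-PT and Links--Gould polynomials of a link from the cluster algebra of its diagram. Let $K$ be an oriented link diagram with $\ell$ components. Bazier-Matte and Schiffler \cite{BMS1} attach to $K$ a quiver $Q$, whose vertices are the segments of $K$ and whose arrows are the corners at the crossing points. For each segment $i$ they construct a module $T(i)$ over a Jacobian algebra of $Q$. Their main theorem says that a substitution of variables turns the $F$-polynomial $F_{T(i)}$ into the Alexander polynomial. If we allow one variable $t_c$ for each component $c$, the substitution for a segment $j$ on component $c$ reads
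\begin{equation}\label{eq:y}
y_j|_t=\begin{cases}
-t_c&\text{if $j$ starts as an understrand and ends as an overstrand,}\\
-t_c^{-1}&\text{if $j$ starts as an overstrand and ends as an understrand,}\\
-1&\text{otherwise.}
\end{cases}
\end{equation}

By \cite{BMS2}, $F_{T(i)}$ is the $F$-polynomial of a cluster variable $x$. The direct sum $T(i)^r$ of $r$ copies of $T(i)$ corresponds to $x^r$. Lifting $x^r$ to the quantum cluster algebra produces the \emph{quantum $F$-polynomial}
\[F^q_{T(i)^r}=\sum_{\be} f_\be(q)\,\by^\be,\qquad f_\be(q)\in\mathbb Z_{\ge0}[q^{\pm1}].\]
It equals $(F_{T(i)})^r$ at $q=1$, and it depends only on the projection underlying $K$.

We extend \eqref{eq:y} to this polynomial as follows. For an arrow $\alpha\colon j\to k$, put $\epsilon(\alpha)=1$ if $\alpha$ leads from the overstrand to the understrand of its crossing, and $\epsilon(\alpha)=-1$ otherwise. Let
\[n_\alpha(\be)=e_k-e_j+\begin{cases}r&\text{if $\alpha$ is a marker of the minimal Kauffman state,}\\0&\text{otherwise.}\end{cases}\]
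Our specialization is the $\mathbb Z[q^{\pm1}]$-linear map given by
\begin{equation}\label{eq:spec}
\by^\be|_{t,q}=q^{\chi_r(\be)}\prod_j (y_j|_t)^{e_j},\qquad
\chi_r(\be)=\frac14\sum_{\alpha}\epsilon(\alpha)\,n_\alpha(\be)\bigl(2n_\alpha(\be)-r-1\bigr).
\end{equation}

Let $LG_r(K)$ be the invariant, in the variables $q,t_1,\dots,t_\ell$, defined by the $2^r$-dimensional modules of $U_q(\mathfrak{gl}(r|1))$ when $K$ is cut open at $i$; see section~\ref{sect:RT}. With all $t_c$ equal, $LG_1$ is the Alexander polynomial and $LG_2$ is the Links--Gould polynomial. We write $\doteq$ for equality up to a signed monomial. Every link, prime or not, has a prime diagram, so the following theorem applies to all links.

\begin{theorem}\label{thm:LG}
Let $K$ be a prime diagram. For every segment $i$ and every $r\ge1$,
\[LG_r(K)\doteq F^q_{T(i)^r}\big|_{t,q}.\]
\end{theorem}

For $r=1$ the numbers $n_\alpha(\be)$ are $0$ or $1$, so $\chi_1=0$ and we get back the main theorem of \cite{BMS1}.

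Our second theorem concerns the reduced HOMFLY-PT polynomial $P_\bk(K;\ba,q)$, where $\bk=(k_1,\dots,k_\ell)$ and component $c$ is colored by a column of $k_c\ge1$ boxes. When all $k_c$ equal $1$, this is the ordinary HOMFLY-PT polynomial. Let $i$ lie on component $1$. A \emph{tree of undercrossings} is a choice of crossing points $p_2,\dots,p_\ell$ such that, at $p_c$, component $c$ passes under a component with a smaller number. Every link has a prime diagram with such a tree (section~\ref{sect:links}). Call $\be$ \emph{$\bk$-bounded} if, for each $c\ge2$,
\[n_\alpha(\be)+n_\beta(\be)\le k_c,\]
where $\alpha,\beta$ are the two arrows at $p_c$ incident to the outgoing segment of the understrand. For a knot this condition is empty.

\begin{theorem}\label{thm:H}
Let $K$ be a prime diagram with a tree of undercrossings. For all $r\ge1$ and all $\bk$,
\[P_\bk(K;q^{r-1},q)\doteq\sum_{\be\ \bk\text{-bounded}}f_\be(q)\,\by^\be|_{t,q}\qquad\text{at }t_c=q^{\,r-1-2k_c}.\]
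\end{theorem}

The Jones polynomial $V_K$ is the ordinary HOMFLY-PT polynomial at $\ba=q^2$. This is the case $r=3$, $k_c=1$, in which every $y_j$ specializes to $-1$.

\begin{corollary}\label{cor:J}
With $F^q_{T(i)^3}=\sum f_\be(q)\by^\be$ and $|\be|=\sum_j e_j$, we have
\[V_K\doteq\sum_{\be\ (1,\dots,1)\text{-bounded}}(-1)^{|\be|}\,q^{\chi_3(\be)}f_\be(q),\]
where the square root of the variable of $V_K$ is $-q^{-1}$.
\end{corollary}

Both theorems follow from a state sum formula that holds without primality. In Definition~\ref{def:Z} we introduce a sum $Z_r(K,i)$ over $r$-tuples of Kauffman states, which interact in pairs at the crossing points, and a partial sum $Z_r^\bk(K,i)$.

\begin{theorem}\label{thm:Z}
Let $K$ be a connected diagram and $r\ge1$.
\begin{itemize}
\item[(a)] $LG_r(K)=\pm Z_r(K,i)$.
\item[(b)] Given a tree of undercrossings, $P_\bk(K;q^{r-1},q)=\pm Z^\bk_r(K,i)$ at $t_c=q^{r-1-2k_c}$.
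\end{itemize}
\end{theorem}

As an application, we show that for an alternating link the coefficients of $LG_r$ alternate in sign, for every $r$ (Theorem~\ref{thm:alt}).

\subsubsection*{Relation to other work}
The main theorem of \cite{BMS1} was extended in \cite{BMS2} and \cite{MMSV}, always for the Alexander polynomial. The Jones polynomial has been obtained from cluster variables for 2-bridge links by Lee and Schiffler \cite{LS}, and for a restricted class of diagrams by Tian \cite{Ti}. Yacavone \cite{Ya} treated the HOMFLY-PT polynomial of 2-bridge links. The case of an arbitrary link was raised in \cite{BMS1} and is listed as open by Anghel, Baur and Schiffler \cite{ABS}. Corollary~\ref{cor:J} gives an answer, with a specialization of a different kind from that of \cite{LS}; see Remark~\ref{rem:hard}.

For $r=1$, Theorem~\ref{thm:Z}(a) is Kauffman's formula \cite{K}, whose link with $\mathfrak{gl}(1|1)$ and with Berezin integrals is explained in \cite{KS,Vi}. For $r=2$, the closest works are two recent papers. Harper and Kohli \cite{HK} express the Links--Gould polynomial by a Berezin integral and by pairs of spanning trees, and they prove Ishii's conjecture on its signs. Chrisman, Harper, Kohli and Tahar \cite{CHKT} express it as a sum over pairs of Kauffman states. We therefore claim no novelty for the existence of such a sum when $r\le2$. To our knowledge, the formula for $r\ge3$, the HOMFLY-PT formula, and the connection with quantum $F$-polynomials are new.

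The relation between $LG_r$ and colored HOMFLY-PT polynomials is due to Geer and Patureau-Mirand \cite{GP2}, and state sums on the edges of MOY graphs for these invariants appear in \cite{RW}. The idea of quantizing the Alexander determinant comes from Huynh and L\^e \cite{HL}. Weights on the four corners of a crossing occur in the work of Kashaev \cite{Ka} and Sergeev \cite{Se}, and a quantum multi-dimer model is studied in \cite{DKOPT}.

\medskip
Section~\ref{sect:prelim} collects the results that we quote. In section~\ref{sect:states} we define the state sum and compare it with the quantum $F$-polynomial. Section~\ref{sect:model} rewrites the Reshetikhin--Turaev functor in terms of the regions of the diagram. The theorems above are proved in section~\ref{sect:main}. Alternating links are treated in section~\ref{sect:alt}, and section~\ref{sect:ex} contains examples.

\section{Preliminaries}\label{sect:prelim}

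\subsection{Link diagrams and Kauffman states}\label{sect:links}
Throughout, $K$ is a connected oriented diagram on the sphere with $n\ge1$ crossing points, hence $n+2$ regions, and $i$ is a segment on component $1$. For a crossing point $p$, let $\sg(p)$ be its sign, and let $o(p)$ and $u(p)$ be the components passing over and under. The writhe is $w=\sum_p\sg(p)$.

The corner that we cross when turning clockwise around $p$ from a segment $j$ to the next segment $k$ is an arrow $j\to k$ of $Q$. A \emph{Kauffman state} $\cS$ selects one corner $\cS(p)$ at each crossing point, called a \emph{marker}, so that each of the $n$ regions not adjacent to $i$ gets exactly one marker. The \emph{transposition} at $j$ moves the markers at the two endpoints of $j$ counterclockwise across $j$. In other words, it replaces the two arrows starting at $j$ by the two arrows ending at $j$. By the Clock Theorem \cite{K}, every state is obtained from a minimal state $\cS_{\min}$ by transpositions.

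The diagram is \emph{prime} if $n\ge2$ and no simple closed curve meets it transversally in two points and has crossings on both sides. It is standard that Reidemeister II moves turn any diagram into a prime one. Such moves also create a tree of undercrossings. For a non-split link no move is needed, after renumbering the components $2,\dots,\ell$. Indeed, if the components numbered so far passed over none of the others, the link would be split.

\subsection{The link diagram module}
Let $K$ be prime, and consider the cluster algebra with principal coefficients of the quiver $Q$ with its 2-cycles deleted. We follow the convention of \cite{DWZ}, in which $F$-polynomials count submodules. A cluster variable is then a Laurent monomial times its $F$-polynomial evaluated at
\begin{equation}\label{eq:yhat}
\hat y_k=y_k\prod_{k\to j}x_j\prod_{j\to k}x_j^{-1}.
\end{equation}
We need only the following facts about $T(i)$.

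\begin{theorem}[Bazier-Matte--Schiffler]\label{thm:BMS}
Let $K$ be a prime diagram.
\begin{itemize}
\item[(a)] \cite{BMS1} The submodules of $T(i)$ correspond bijectively to the Kauffman states. The dimension vector $\be(\cS)$ of the submodule corresponding to $\cS$ counts, at each segment, the transpositions in a sequence leading from $\cS_{\min}$ to $\cS$. It determines $\cS$, and $F_{T(i)}=\sum_\cS\by^{\be(\cS)}$.
\item[(b)] \cite{BMS2} There is a cluster variable $x$ with $F$-polynomial $F_{T(i)}$, and the denominator of $x$ is the product of the $x_j$ over the support of $T(i)$.
\end{itemize}
\end{theorem}

These results are stated there for diagrams of prime links. They involve only the projection, and a prime projection carries an alternating diagram of a prime link \cite{Me}. So they hold for every prime diagram.

\subsection{Quantum $F$-polynomials}
Let $\tilde B$ be the extended exchange matrix, whose $k$-th column is the exponent vector of $\hat y_k$. Choose an integral skew-symmetric form $\Lambda$ with $\Lambda(h,\tilde B\be)=\sum_jh_je_j$, where $h_j$ is the exponent of $x_j$ in $h$. The quantum cluster algebra \cite{BZ} lies in the quantum torus with basis $X^h$ and product $X^hX^{h'}=q^{\Lambda(h,h')}X^{h+h'}$. Our $q$ is a square root of the parameter of \cite{BZ}, up to inversion.

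The cluster variable $x$ lifts to a quantum cluster variable $X$. The coefficients of $X$ are invariant under $q\mapsto q^{-1}$ \cite{BZ} and lie in $\mathbb Z_{\ge0}[q^{\pm1}]$ \cite{Da}. At $q=1$ they are $0$ or $1$ by Theorem~\ref{thm:BMS}, so they are themselves $0$ or $1$. Thus, with $g$ the exponent vector of the term of $x$ at $\be=0$,
\[X=\sum_\cS X^{h(\cS)},\qquad h(\cS)=g+\tilde B\be(\cS).\]
The quantum $F$-polynomial of $T(i)^r$ is defined by $X^r=\sum_\be f_\be(q)X^{rg+\tilde B\be}$; compare \cite{Tr}. Explicitly,
\begin{equation}\label{eq:fe}
f_\be(q)=\sum_{\be(\cS_1)+\dots+\be(\cS_r)=\be}q^{\sum_{a<b}\Lambda(h(\cS_a),h(\cS_b))}.
\end{equation}

\subsection{Quantum invariants}\label{sect:RT}
Fix a real number $q>1$ and write $[z]=(q^z-q^{-z})/(q-q^{-1})$. Weights of $\mathfrak{gl}(r|1)$ are vectors $\mu=(\mu_0,\dots,\mu_r)\in\mathbb C^{r+1}$, with $0$ the odd index, and $(\mu,\nu)=-\mu_0\nu_0+\sum_{a\ge1}\mu_a\nu_a$. For $0\le a<r$, the simple root $\gamma_a$ has entries $1$ and $-1$ in positions $a$ and $a+1$. We have $2\rho=(-r,r,r-2,\dots,2-r)$. The generators $\sE_a,\sF_a$ of $U_q(\mathfrak{gl}(r|1))$ are odd for $a=0$ and even otherwise. On vectors $v,v'$ of weights $\mu,\nu$, the coproduct gives
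\begin{equation}\label{eq:cop}
\sF_a(v\otimes v')=q^{(\gamma_a,\nu)/2}\,\sF_av\otimes v'+(-1)^{|\sF_a||v|}q^{-(\gamma_a,\mu)/2}\,v\otimes\sF_av',
\end{equation}
and likewise for $\sE_a$.

We use the Reshetikhin--Turaev functor on finite-dimensional weight modules, and the following standard properties; see \cite[Sections 1 and 2]{GP1}.
\begin{itemize}
\item[(i)] The braiding $\sigma$ is the value of the crossing whose overstrand joins the bottom left to the top right. If $v$ is an even highest weight vector of weight $\lambda$ and $v'$ has weight $\mu$, then $\sigma(v\otimes v')=q^{(\lambda,\mu)}v'\otimes v$.
\item[(ii)] The two caps are $f\otimes v\mapsto f(v)$ and $v\otimes f\mapsto\pm q^{(2\rho,\mu)}f(v)$, for $v$ of weight $\mu$. The twist on a module of highest weight $\lambda$ is $q^{(\lambda,\lambda+2\rho)}$.
\end{itemize}
When the components are colored by highest weight modules, the diagram cut open at $i$ acts by a scalar, which we denote by $\langle K\rangle$. We allow odd module maps and apply the Koszul sign rule. Changing the parity of a module then changes $\langle K\rangle$ at most by a sign.

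For $d\in\mathbb C$, let $V_d$ be the exterior algebra on odd generators $\eta_1,\dots,\eta_r$. It has the basis $v_I=\prod_{a\in I}\eta_a$, for $I\subset[r]=\{1,\dots,r\}$. Such products are always taken in increasing order. The weight $\mu=\mu(I)$ of $v_I$ has $\mu_a=\frac12$ for $a\in I$, $\mu_a=-\frac12$ for $a\in[r]\setminus I$, and $\mu_0+\dots+\mu_r=d$. With $\partial_a=\partial/\partial\eta_a$, the action is
\begin{equation}\label{eq:action}
\sF_0=\eta_1,\quad \sE_0=-[\mu_0+\mu_1]\,\partial_1,\quad \sF_a=\eta_{a+1}\partial_a,\quad \sE_a=\eta_a\partial_{a+1}\quad(a\ge1).
\end{equation}
This is the Kac module of highest weight $\lambda_d=(d+\frac r2,-\frac12,\dots,-\frac12)$. It is generated from $\ve$ by the $\sF_a$, and its dual is $V_{-d}$ up to parity. Its twist is $q^{-d^2+r(r-1)/4}$. Coloring component $c$ by $V_{d_c}$, we define
\begin{equation}\label{eq:LG}
LG_r(K)=q^{\sum_p\sg(p)\left(d_{o(p)}d_{u(p)}-r(r-1)/4\right)}\langle K\rangle,\qquad t_c=q^{-2d_c}.
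\end{equation}
This is an invariant of the link with a distinguished component. Up to normalization and the choice of variables, it is the invariant of \cite{LG,GP1}.

The ordinary HOMFLY-PT polynomial satisfies $\ba P(K_+)-\ba^{-1}P(K_-)=(q-q^{-1})P(K_0)$ and is $1$ on the unknot. Let $H_\bk(K;\ba,q)$ be the framed reduced colored polynomial, obtained by cabling with the Hecke antisymmetrizers and cutting open component $1$. We remove the dependence on the framing by setting
\begin{equation}\label{eq:P}
P_\bk=H_\bk\prod_p\Bigl(q^{k_{o(p)}k_{u(p)}}(\ba q)^{-(k_{o(p)}+k_{u(p)})/2}\Bigr)^{\sg(p)}.
\end{equation}
We need one more known fact \cite[Section 5]{QS}.
\begin{itemize}
\item[(iii)] $H_\bk(K;q^{r-1},q)=\langle K\rangle$ when component $c$ is colored by the $k_c$-th exterior power of the vector representation $\mathbb C^{r|1}$. This module is simple, of highest weight $(k_c,0,\dots,0)$.
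\end{itemize}

\section{Tuples of Kauffman states}\label{sect:states}

\subsection{The state sum}
A crossing is in \emph{standard position} if its understrand runs from southeast to northwest. We then call its corners $W,N,E,S$ and define
\[\begin{array}{c|rrrr}&W&N&E&S\\\hline A&1&-1&-1&1\\ B&1&1&-1&-1\end{array}\]
Thus $A=1$ to the left of the understrand, and $\sg(p)B=1$ to the left of the overstrand. The corners with $B=1$ are those incident to the outgoing segment of the understrand, and $\epsilon=AB$.

Number the crossing points, and also the regions not adjacent to $i$. Each state $\cS$ then defines a permutation, whose sign we denote by $\operatorname{sgn}\cS$. Put
\begin{align*}
\wt(\cS)&=\operatorname{sgn}\cS\,\prod_p\epsilon(\cS(p))\;t_{u(p)}^{A(\cS(p))/4}\;t_{o(p)}^{-\sg(p)B(\cS(p))/4},\\
\langle\cS,\cS'\rangle&=\frac12\sum_pA(\cS(p))\,B(\cS'(p)).
\end{align*}

\begin{definition}\label{def:Z}
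Summing over all $r$-tuples of Kauffman states, let
\[Z_r(K,i)=q^{-wr(r-1)/4}\sum_{\cS_1,\dots,\cS_r}\wt(\cS_1)\cdots\wt(\cS_r)\;q^{\sum_{a<b}\langle\cS_a,\cS_b\rangle}.\]
Given a tree of undercrossings, $Z_r^\bk(K,i)$ is the same sum restricted to the tuples in which, for each $c\ge2$, at most $k_c$ indices $a$ satisfy $B(\cS_a(p_c))=1$.
\end{definition}

\begin{lemma}\label{lem:wt}
The transposition at $j$ multiplies $\wt(\cS)$ by $y_j|_t$.
\end{lemma}
\begin{proof}
The two markers exchange their regions, so $\operatorname{sgn}\cS$ changes. Both factors $\epsilon$ change as well, and the total sign is $-1$. The marker at the starting point of $j$ moves from the right of $j$ to its left. It contributes $t_c^{1/2}$ if $j$ starts as an understrand, and $t_c^{-1/2}$ otherwise. The marker at the end point moves from left to right. It contributes $t_c^{-1/2}$ if $j$ ends as an understrand, and $t_c^{1/2}$ otherwise.
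\end{proof}

\subsection{Comparison with the quantum $F$-polynomial}
In this subsection $K$ is prime.

\begin{lemma}\label{lem:Lambda}
For any two states, $\Lambda(h(\cS),h(\cS'))=\frac12\bigl(\langle\cS,\cS'\rangle-\langle\cS',\cS\rangle\bigr)$.
\end{lemma}
\begin{proof}
Let $m_j(\cS)\in\{0,1,2\}$ be the number of markers of $\cS$ incident to the vertex $j$. A transposition at $k$ replaces the arrows starting at $k$ by those ending at $k$. By \eqref{eq:yhat}, the sum $h_j(\cS)+m_j(\cS)$ is therefore independent of $\cS$. Let $j$ be in the support of $T(i)$. Some state admits the transposition at $j$, so the maximum of $m_j$ is $2$. The minimum of $h_j$ is $-1$ by Theorem~\ref{thm:BMS}(b). Hence $h_j(\cS)=1-m_j(\cS)$.

Both sides of the claimed identity vanish for $\cS'=\cS$, so it suffices to compare their changes under a transposition of $\cS'$ at $j$. The left side changes by $h_j(\cS)$. The right side is $\sum_p\{\cS(p),\cS'(p)\}$, where $\{\alpha,\beta\}=\frac14(A(\alpha)B(\beta)-B(\alpha)A(\beta))$. This number is $\frac12$ if $\beta$ is the clockwise neighbor of $\alpha$, $-\frac12$ if it is the counterclockwise neighbor, and $0$ otherwise. At an endpoint $p$ of $j$, the summand therefore changes by $-\frac12$ if $\cS(p)$ is incident to $j$, and by $\frac12$ if not. The total change is $1-m_j(\cS)$.
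\end{proof}

\begin{proposition}\label{prop:F}
Let $C=q^{-wr(r-1)/4}\wt(\cS_{\min})^r$. Then $Z_r(K,i)=C\,F^q_{T(i)^r}|_{t,q}$, and $Z_r^\bk(K,i)$ is the part of this sum in which $\be$ is $\bk$-bounded.
\end{proposition}
\begin{proof}
Consider a tuple with $\sum_a\be(\cS_a)=\be$. An arrow $\alpha\colon j\to k$ gains a marker at each transposition at $k$ and loses one at each transposition at $j$. So $n_\alpha=n_\alpha(\be)$ is the number of states of the tuple that contain $\alpha$. In particular, the tuple occurs in $Z_r^\bk$ exactly when $\be$ is $\bk$-bounded. By Lemma~\ref{lem:wt}, the product of the weights is $\wt(\cS_{\min})^r\prod_j(y_j|_t)^{e_j}$. By Lemma~\ref{lem:Lambda},
\[\sum_{a<b}\langle\cS_a,\cS_b\rangle=\sum_{a<b}\Lambda(h(\cS_a),h(\cS_b))+\frac14\sum_p\sum_{a\ne b}A(\cS_a(p))B(\cS_b(p)).\]
At each crossing point $n_W+n_N+n_E+n_S=r$, so the inner sum on the right is
\[(n_W-n_E)^2-(n_N-n_S)^2-\sum_\alpha\epsilon(\alpha)n_\alpha=\sum_\alpha\epsilon(\alpha)\,n_\alpha(2n_\alpha-r-1),\]
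where $\alpha$ runs over the four corners. The last term of the previous equation is thus $\chi_r(\be)$, and \eqref{eq:fe} completes the proof.
\end{proof}

\section{The Reshetikhin--Turaev functor on regions}\label{sect:model}

The Reshetikhin--Turaev functor puts vectors on the strands, whereas Kauffman states live on the regions. In this section we pass from one to the other.

\subsection{An exterior algebra on the regions}
Suppose that a horizontal line meets $m$ strands, colored $V_{d_1},\dots,V_{d_m}$. They cut the line into intervals $0,\dots,m$. Give interval $l$ a tuple $\xi_l=(\xi_{l,1},\dots,\xi_{l,r})$ of odd variables, and let $\cG_m$ be the exterior algebra on all of these. The \emph{weight} $\mu$ of a monomial is defined by
\[\mu_a=(\text{degree in }\xi_{0,a},\dots,\xi_{m,a})-\tfrac m2\quad(a\ge1),\qquad \mu_0+\dots+\mu_r=d_1+\dots+d_m.\]
For $x\in\cG_m$ and $y\in\cG_{m'}$, we form the product $xy\in\cG_{m+m'}$ after renaming $\xi_l$ to $\xi_{m+l}$ in $y$. The two factors share the tuple $\xi_m$, and weights add. Put
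\[\theta_0(\mu)=\tfrac12(-\mu_0-\mu_1+\mu_2+\dots+\mu_r),\qquad\theta_a(\mu)=-\mu_{a+1}\quad(1\le a<r),\]
and write $\theta_a(x)$ for the value on the weight of $x$. On a monomial $x\in\cG_m$, define
\begin{align*}
\sF_0x&=\bigl(q^{\theta_0(x)}\xi_{0,1}-q^{-\theta_0(x)}\xi_{m,1}\bigr)x,\\
\sF_ax&=\sum_{l=0}^mq^{\omega_l}\,\xi_{l,a+1}\frac{\partial x}{\partial\xi_{l,a}}\quad(a\ge1),\qquad \omega_l=\sum_{j<l}\kappa_j-\sum_{j>l}\kappa_j,
\end{align*}
where $\kappa_j=\frac12$ if $\xi_{j,a+1}$ divides $x$, and $\kappa_j=-\frac12$ otherwise.

\begin{lemma}\label{lem:Leib}
For monomials $x\in\cG_m$, $y\in\cG_{m'}$ and $0\le a<r$,
\[\sF_a(xy)=q^{\theta_a(y)}\,\sF_a(x)\,y+(-1)^{|\sF_a||x|}q^{-\theta_a(x)}\,x\,\sF_a(y).\]
\end{lemma}
\begin{proof}
For $a=0$, the two terms on the right that contain the new factor $\xi_{m,1}$ cancel, and what remains is the left side. Let $a\ge1$. Each $\Delta_l=\xi_{l,a+1}\partial/\partial\xi_{l,a}$ is an even derivation, so
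\[\sF_a(xy)=\sum_lq^{\omega_l}\bigl(\Delta_l(x)y+x\Delta_l(y)\bigr),\]
where $\omega_l$ is computed from the sum of the exponent vectors of $x$ and $y$. If $\Delta_l(x)y\ne0$, then $l\le m$ and $\xi_{l,a+1}$ does not divide $y$. All factors $\xi_{j,a+1}$ of $y$ then have $j>l$, and hence $\omega_l=\omega_l(x)+\theta_a(y)$. In the same way, $\omega_l=\omega_{l-m}(y)-\theta_a(x)$ whenever $x\Delta_l(y)\ne0$.
\end{proof}

We now embed tensor products of the modules $V_d$ into these algebras. For $I\subset[r]$ and $a\in[r]$, put
\[z_a(I)=q^{-d/2+\sum_{b>a}\mu_b(I)},\qquad g_a^I(\xi_0,\xi_1)=z_a(I)\,\xi_{0,a}-z_a(I)^{-1}\xi_{1,a}.\]
Define $D\colon V_d\to\cG_1$ by
\[D(v_I)=\prod_{a\in I}g_a^I(\xi_0,\xi_1).\]
Extend $D$ to tensor products by
\[D(v\otimes v')=q^{\phi(\mu,\nu)/2}D(v)D(v'),\qquad\phi(\mu,\nu)=\sum_{1\le a<b\le r}(\mu_a\nu_b-\mu_b\nu_a),\]
for $v,v'$ of weights $\mu,\nu$. This is associative because $\phi$ is bilinear. On the empty tensor product, set $D(1)=1\in\cG_0$.

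\begin{lemma}\label{lem:D}
The map $D\colon V_{d_1}\otimes\dots\otimes V_{d_m}\to\cG_m$ is injective, preserves weights and commutes with every $\sF_a$.
\end{lemma}
\begin{proof}
Weights are preserved by construction. Give $\xi_{l,a}$ the degree $l$. The lowest term of $D(v_{I_1}\otimes\dots\otimes v_{I_m})$ is a nonzero multiple of $\prod_l\prod_{a\in I_l}\xi_{l-1,a}$, so $D$ is injective.

Let $m=1$. On $D(v_I)$, the operator $\sF_0$ is multiplication by $g_1^I$. No $z_a(I)$ depends on whether $1\in I$, so $\sF_0D(v_I)=D(\sF_0v_I)$. Now let $a\ge1$ and $z=z_{a+1}(I)$. If $a\notin I$, both sides vanish. If $a\in I$ and $a+1\notin I$, then $z_a(I)=zq^{-1/2}$. In this case $\sF_a$ replaces the factor $g_a^I$ by $z\xi_{0,a+1}-z^{-1}\xi_{1,a+1}$. The other factors are the same for $I$ and for $I\setminus\{a\}\cup\{a+1\}$, as required. If $a,a+1\in I$, then $z_a(I)=zq^{1/2}$. The only terms of $g_a^Ig_{a+1}^I$ not killed by $\sF_a$ are
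\[-q^{1/2}\xi_{0,a}\xi_{1,a+1}-q^{-1/2}\xi_{1,a}\xi_{0,a+1},\]
and their image is $-\xi_{0,a+1}\xi_{1,a+1}-\xi_{1,a+1}\xi_{0,a+1}=0$.

Finally, we have $(\gamma_a,\mu)-\phi(\gamma_a,\mu)=2\theta_a(\mu)$ for all $a$ and $\mu$. Since $\phi$ is skew-symmetric, $D$ transforms \eqref{eq:cop} into the rule of Lemma~\ref{lem:Leib}. The statement follows by induction on $m$.
\end{proof}

Since $\ve$ generates $V_d$ under the $\sF_a$, formula \eqref{eq:cop} and induction on the length of a word in the $\sF_a$ show the following.
\begin{equation}\label{eq:gen}
\text{For any module $M$, the $\sF_a$ generate $V_d\otimes M$ from $\ve\otimes M$.}
\end{equation}
This lets us verify identities on a small subspace. We call a map $\Psi\colon\cG_2\to\cG_m$, with $m\in\{0,2\}$, \emph{local} if it is even or odd, preserves weights, and satisfies
\[\Psi(x\,y\,x')=(-1)^{|\Psi||x|}\,x\,\Psi(y)\,x'\qquad(x,x'\in\cG_0,\ y\in\cG_2).\]
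Here $x$ is written in the leftmost tuple and $x'$ in the rightmost one.

\begin{lemma}\label{lem:ext}
Let $M=V_{d'}\otimes V_d$, or let $M=\mathbb C$ and $d'=-d$. Let $\Psi$ be local, and suppose that $\Psi D=D\psi$ on $\ve\otimes V_{d'}\subset V_d\otimes V_{d'}$, for a linear map $\psi\colon\ve\otimes V_{d'}\to M$ that commutes with $\sF_1,\dots,\sF_{r-1}$. Then $\Psi$ supercommutes with all $\sF_a$. If $\psi$ is the restriction of a module map, then $\Psi D=D\psi$ on all of $V_d\otimes V_{d'}$.
\end{lemma}
\begin{proof}
The operator $\sF_0$ multiplies by a linear form in the two outer tuples, with coefficients that depend only on the weight. So it supercommutes with $\Psi$. Let $a\ge1$. The subspace $\ve\otimes V_{d'}$ is stable under $\sF_a$. By Lemma~\ref{lem:D}, we thus have $\Psi\sF_ay=\sF_a\Psi y$ for $y=D(\ve\otimes v_J)$. By Lemma~\ref{lem:Leib}, the same holds for $x\,y\,x'$ with $x,x'\in\cG_0$. These products span $\cG_2$, because $y$ is a nonzero multiple of $\prod_{a\in J}\xi_{1,a}$ plus terms of lower degree in $\xi_1$. The last statement follows from \eqref{eq:gen} and Lemma~\ref{lem:D}.
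\end{proof}

\subsection{Crossings}
For an $r$-tuple $\zeta$ of linear forms, let $\delta(\zeta)$ be the product of its entries. The Berezin integral $\int d\xi$ sends $\delta(\xi)x$ to $x$ when $x$ does not involve $\xi$, and it kills the monomials not divisible by $\delta(\xi)$. Recall that $\int d\xi\,\delta(\xi-\zeta)\,x(\xi)=x(\zeta)$ if $\zeta$ does not involve $\xi$.

Consider a crossing in standard position, with $V_d$ at the bottom left and $V_{d'}$ at the bottom right. The tuples below the crossing are $\xi_W,\xi_S,\xi_E$, and those above it are $\xi_W,\xi_N,\xi_E$. Summing over all $r$-tuples of corners, put
\begin{equation}\label{eq:Phi}
\Phi=\sum_{\alpha_1,\dots,\alpha_r}q^{\frac12\sum_{a<b}A(\alpha_a)B(\alpha_b)}\prod_{a=1}^r\Bigl(-\epsilon(\alpha_a)\,q^{(dB(\alpha_a)-d'A(\alpha_a))/2}\,\xi_{\alpha_a,a}\Bigr).
\end{equation}
Let $\Phi_I$ be the part of the sum in which $\{a:B(\alpha_a)=1\}=I$. Define local maps $\cG_2\to\cG_2$ by
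\[\Psi(x)=\int d\xi_S\,\Phi\,x,\qquad\Psi_k(x)=\sum_{|I|\le k}\int d\xi_S\,\Phi_I\,x.\]

\begin{lemma}\label{lem:cross}
\begin{itemize}
\item[(a)] $\Psi D=q^{dd'}D\sigma$.
\item[(b)] $\Psi_kD=q^{dd'}D\sigma_k$ for a linear map $\sigma_k\colon V_d\otimes V_{d'}\to V_{d'}\otimes V_d$ that commutes with all $\sF_a$. It agrees with $\sigma$ on $\ve\otimes v_J$ if $|J|\le k$, and it kills $\ve\otimes v_J$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Form $z_a(I)$ and $g_a^I$ with the parameter $d'$. In $\Phi_I$ we have $B(\alpha_b)/2=\mu_b(I)$. So the sum over the two choices of each $\alpha_a$ factors, and $\Phi_I=\ell_1\cdots\ell_r$ with
\[\ell_a=-q^{d/2}g_a^I(\xi_W,\xi_N)\quad(a\in I),\qquad\ell_a=q^{-d/2}g_a^I(\xi_S,\xi_E)\quad(a\notin I).\]
Write $D_J(\xi,\xi')=\prod_{a\in J}g_a^J(\xi,\xi')$. We compute $\int d\xi_S\,\Phi_I\,D_J(\xi_S,\xi_E)$.

Suppose $I\ne J$, and let $a$ be the largest index at which they differ. Then $g_a^I=g_a^J$. If $a\in J$, the integrand contains the odd form $g_a^I(\xi_S,\xi_E)$ twice. If $a\in I$, it does not involve $\xi_{S,a}$. In both cases the integral is zero.

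Suppose $I=J$. For the same two reasons, the integral does not change if we replace every $\ell_a$ by $q^{-d/2}g_a^J(\xi_S,\xi_E)-q^{d/2}g_a^J(\xi_W,\xi_N)$. The product of these forms is $\prod_a(q^{-d/2}z_a(J))$ times a delta function in $\xi_S$, which imposes $g_a^J(\xi_S,\xi_E)=q^dg_a^J(\xi_W,\xi_N)$. Put $\mu=\mu(J)$ and $s=\sum_{b\ge1}\mu_b=|J|-r/2$. We obtain
\[\int d\xi_S\,\Phi_J\,D_J(\xi_S,\xi_E)=q^{\tau}D_J(\xi_W,\xi_N),\qquad\tau=ds-\frac{rd'}2+\sum_{b\ge1}(b-1)\mu_b.\]
On the other hand,
\[(\lambda_d,\mu)=-dd'-\frac{rd'}2+\Bigl(d+\frac{r-1}2\Bigr)s,\qquad\phi(\lambda_d,\mu)=\sum_{b\ge1}\Bigl(\frac{r+1}2-b\Bigr)\mu_b.\]
Hence $\tau=dd'+(\lambda_d,\mu)-\phi(\lambda_d,\mu)$. By property (i) and the definition of $D$ on tensor products, this says that $\Psi D=q^{dd'}D\sigma$ on $\ve\otimes v_J$. Lemma~\ref{lem:ext} gives (a).

The same computation shows that $\Psi_kD(\ve\otimes v_J)$ equals $\Psi D(\ve\otimes v_J)$ if $|J|\le k$, and is zero otherwise. The $\sF_a$ with $a\ge1$ preserve $|J|$, so Lemma~\ref{lem:ext} shows that $\Psi_k$ commutes with all $\sF_a$. By \eqref{eq:gen}, $\Psi_k$ then maps the image of $D$ into the image of $D$. Since $D$ is injective, this defines $\sigma_k$.
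\end{proof}

\subsection{Caps and cups}
Define a local map $\Psi_\cap\colon\cG_2\to\cG_0$ by $\Psi_\cap(x)=\int d\xi_1\,x|_{\xi_2=\xi_0}$.

\begin{lemma}\label{lem:cap}
One can identify $V_d^*$ with $V_{-d}$ so that both caps equal $\pm\Psi_\cap D$, and both cups send $1$ to a vector $v$ with $D(v)=\pm\delta(\xi_2-\xi_0)$.
\end{lemma}
\begin{proof}
Under any identification, the caps are nonzero module maps $V_{\mp d}\otimes V_{\pm d}\to\mathbb C$. For weight reasons they vanish on $\ve\otimes v_J$ unless $J=[r]$. By \eqref{eq:gen} they do not vanish on $\ve\otimes v_{[r]}$. The map $\Psi_\cap D$ has the same two properties, so Lemma~\ref{lem:ext} shows that each cap is a nonzero multiple of $\Psi_\cap D$. Scale the identification so that the cap on $V_{-d}\otimes V_d$ equals $\Psi_\cap D$. For $\ve\in V_d$ and $v_{[r]}\in V_{-d}$, we find
\[\Psi_\cap D(\ve\otimes v_{[r]})=q^{rd/2+r(r-1)/4},\qquad\Psi_\cap D(v_{[r]}\otimes\ve)=\pm q^{-rd/2-r(r-1)/4}.\]
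The ratio is $\pm q^{rd+r(r-1)/2}=\pm q^{(2\rho,\lambda_d)}$. By property (ii), the other cap is therefore $\pm\Psi_\cap D$.

Let $v$ be the vector of a cup. Applying $D$ to the zigzag identity gives, for all $J$ and with a sign independent of $J$,
\[\int d\xi_2\;D(v)(\xi_0,\xi_1,\xi_2)\,D_J(\xi_2,\xi_1)=\pm D_J(\xi_0,\xi_1).\]
The element $\pm\delta(\xi_2-\xi_0)$ satisfies the same equations. The $D_J(\xi_2,\xi_1)$ generate the exterior algebra on $\xi_1,\xi_2$ as a module over that on $\xi_1$, and the Berezin pairing is nondegenerate. Hence $D(v)=\pm\delta(\xi_2-\xi_0)$.
\end{proof}

\section{The main results}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:Z}(a)]
Cut $K$ open at $i$ and draw it in a horizontal strip, with both ends pointing upward. The two regions adjacent to $i$ become the unbounded ones. After a planar isotopy, the tangle is a composition of caps, cups and crossings in standard position. Identify $V_{d_c}^*$ with $V_{-d_c}$ as in Lemma~\ref{lem:cap}. At the crossing point $p$ we then have $d'=d_{u(p)}$ and $d=\sg(p)\,d_{o(p)}$.

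Lemmas~\ref{lem:cross} and~\ref{lem:cap} remain valid when further strands are added on both sides. Indeed, $\Psi$, $\Psi_\cap$ and multiplication by $\delta$ are linear over the other variables, with the Koszul sign. Moreover, the powers of $q$ in the definition of $D$ involve a block of strands only through its total weight, which is preserved. So $D$ intertwines the tangle, up to the factor $\pm q^{\sum_p\sg(p)d_{o(p)}d_{u(p)}}$, with the corresponding composition of these operators. We apply this composition to $D(\ve)=1$.

The result is a Berezin integral of the product of the elements $\Phi_p$, one for each crossing point, and of delta functions. There is one delta function for each cup, and one for each cap if we write the substitution $\xi_2=\xi_0$ as an integral against $\delta(\xi_2-\xi_0)$. Each delta function identifies two tuples of the same region. For a fixed region, these identifications form a graph with the homotopy type of the region. This graph is a tree, because $K$ is connected. Integrating out the delta functions leaves one tuple $\xi_R$ for each region $R$. Thus
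\begin{equation}\label{eq:int}
q^{\sum_p\sg(p)d_{o(p)}d_{u(p)}}\langle K\rangle=\pm\int\prod_{R\text{ bounded}}d\xi_R\;\prod_p\Phi_p.
\end{equation}

A term of $\prod_p\Phi_p$ selects, for each $a\in[r]$, one corner at each of the $n$ crossing points. It survives the integration exactly when, for each $a$, these corners meet all $n$ bounded regions, that is, when they form a Kauffman state $\cS_a$. Reordering the variables produces $\prod_a\operatorname{sgn}\cS_a$ times a fixed sign. Since $t_c=q^{-2d_c}$, the coefficients in \eqref{eq:Phi} multiply to the weight of the tuple in Definition~\ref{def:Z}, again up to a fixed sign. Comparing with \eqref{eq:LG} gives $LG_r(K)=\pm Z_r(K,i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}(b)]
Take $d_c=k_c-(r-1)/2$, so that $t_c=q^{r-1-2k_c}$. In $V_{d_c}$ we have $\mu_0(I)+\mu_1(I)=k_c-|I\setminus\{1\}|$. By \eqref{eq:action}, the $v_I$ with $|I|>k_c$ span a submodule $M_c$. The quotient $L_c=V_{d_c}/M_c$ is simple, because the $\sE_a$ carry each of its basis vectors to a nonzero multiple of $\ve$.

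Repeat the proof of (a) with $\Psi_{k_c}$ in place of $\Psi$ at $p_c$, for $c\ge2$. On the right side of \eqref{eq:int}, this restricts the sum to the tuples of $Z_r^\bk$. On the left side, it replaces $\sigma$ by $\sigma_{k_c}$ at $p_c$. Let $V$ be the module on the overstrand at $p_c$. Lemma~\ref{lem:cross}(b) and \eqref{eq:gen} give
\begin{equation}\label{eq:tri}
\sigma_{k_c}(V\otimes M_c)=0,\qquad(\sigma-\sigma_{k_c})(V\otimes V_{d_c})\subset M_c\otimes V.
\end{equation}

We remove the modified crossings one at a time, for $c=\ell,\ell-1,\dots,2$. When we reach $c$, the only modified crossing on component $c$ is $p_c$, because the overstrand at each of $p_2,\dots,p_c$ has a number smaller than $c$. Expand the composition in the bases $v_I$, using the dual bases on downward strands. Each term labels the arcs of component $c$ by subsets $I$. Call a label \emph{large} if $|I|>k_c$.

Since $M_c$ is a submodule, and braidings, caps and cups are natural, a large label in a nonzero term remains large as we follow the orientation through the unmodified pieces. Component $c$ is closed, so a large label would eventually enter $p_c$. There it is killed, by \eqref{eq:tri}. Hence no label on component $c$ is large. On such labels, $\sigma_{k_c}$ and $\sigma$ have the same matrix entries, again by \eqref{eq:tri}, and all entries are those for the module $L_c$. We may therefore color component $c$ by $L_c$ and restore $\sigma$ at $p_c$.

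At the end no modified crossing remains. By naturality, replacing $V_{d_1}$ by its quotient $L_1$ does not change the scalar. So, with component $c$ colored by $L_c$,
\[Z_r^\bk(K,i)=\pm q^{\sum_p\sg(p)\left(d_{o(p)}d_{u(p)}-r(r-1)/4\right)}\langle K\rangle.\]
The highest weight of $L_c$ is $(k_c,0,\dots,0)+\beta$, where $\beta=(\frac12,-\frac12,\dots,-\frac12)$ is orthogonal to all roots. Up to parity, $L_c$ is thus the $k_c$-th exterior power of $\mathbb C^{r|1}$, tensored with a one-dimensional module of weight $\beta$. At a crossing of colors $k,k'$, this one-dimensional factor contributes $q^{\sg(p)(-(k+k')/2+(r-1)/4)}$. Since
\[\Bigl(k-\frac{r-1}2\Bigr)\Bigl(k'-\frac{r-1}2\Bigr)-\frac{r(r-1)}4-\frac{k+k'}2+\frac{r-1}4=kk'-\frac{r(k+k')}2,\]
property (iii) and \eqref{eq:P} give $Z_r^\bk(K,i)=\pm P_\bk(K;q^{r-1},q)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:LG} and~\ref{thm:H}]
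Combine Theorem~\ref{thm:Z} with Proposition~\ref{prop:F}.
\end{proof}

\begin{remark}
The monomial hidden in $\doteq$ is the constant $C$ of Proposition~\ref{prop:F}, up to sign. For $r>\max_ck_c$, the sign in Theorem~\ref{thm:H} is fixed by the fact that $P_\bk(K;q^{r-1},q)$ takes the positive value $\prod_{c\ge2}\binom{r-1}{k_c}$ at $q=1$. Now $P_\bk$ is a Laurent polynomial in $\ba$, so it is determined by infinitely many values. Letting $r$ vary, we therefore recover all of $P_\bk(K;\ba,q)$. The symmetry between columns and rows \cite{QS} then yields all colored Jones polynomials. We have no formula for colors of other shapes.
\end{remark}

\begin{remark}\label{rem:hard}
For $r\ge2$, the map \eqref{eq:spec} is linear but not multiplicative, because $\chi_r$ is quadratic. One should not expect an efficiently computable substitution of variables to suffice for the Jones polynomial. After a substitution of monomials, $F_{T(i)}$ is an $n\times n$ determinant up to a unit, whereas computing the Jones polynomial is \#P-hard \cite{JVW}.
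\end{remark}

\section{A special case: alternating links}\label{sect:alt}

For $r=2$ and a single variable $t$, part (a) of the next theorem is Ishii's conjecture, proved in \cite{HK}.

\begin{theorem}\label{thm:alt}
Let $K$ be a connected alternating diagram of a link with $\ell$ components and genus $g$, and let $r\ge1$.
\begin{itemize}
\item[(a)] Up to a signed monomial, $LG_r(K)$ is a Laurent polynomial in $q$ and $-t_1,\dots,-t_\ell$ with nonnegative coefficients.
\item[(b)] For $t_1=\dots=t_\ell=t$, the breadth of $LG_r(K)$ in $t$ is $r(2g+\ell-1)$.
\end{itemize}
\end{theorem}
\begin{proof}
In an alternating diagram, every $y_j|_t$ equals $-t_c^{\pm1}$. By Lemma~\ref{lem:wt} and the Clock Theorem, each $\wt(\cS)/\wt(\cS_{\min})$ is a monomial in the $-t_c$ with coefficient $1$. The numbers $\langle\cS,\cS'\rangle$ are all congruent to $n/2$ modulo $1$. Part (a) thus follows from Theorem~\ref{thm:Z}(a). By (a), no power of $t$ disappears when we set $q=1$. At $q=1$ we have $Z_r=Z_1^r$, and $Z_1$ is the Alexander polynomial up to a unit. Its breadth is $2g+\ell-1$ by \cite{Cr,Mu}.
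\end{proof}

\section{Examples}\label{sect:ex}

In these examples, $K$ is the closure of a braid oriented upward, and $i$ is the closing segment of the leftmost strand.

\begin{example}
For the trefoil $\sigma_1^3$, the states are $(E,S,S)<(N,E,S)<(N,N,E)$ and $F_{T(i)}=1+y_1+y_1y_2$, with $y_1|_t=y_2|_t=-t^{-1}$. Let $\psi(m)=m(2m-r-1)/4$. Counting how often each state occurs in a tuple, we get
\[F^q_{T(i)^r}\big|_{t,q}=\sum_{m_0+m_1+m_2=r}\frac{[r]!}{[m_0]!\,[m_1]!\,[m_2]!}\,(-t)^{-m_1-2m_2}\,q^{\psi(m_1)-\psi(r-m_0)-\psi(r-m_2)}.\]
For $r=1$ this is the Alexander polynomial $1-t^{-1}+t^{-2}$. For $r=3$ and $t=1$ it is
\[q^{-3/2}+[3]\bigl(q^{1/2}-q^{-3/2}\bigr)=q^{9/2}\bigl(q^{-2}+q^{-6}-q^{-8}\bigr),\]
and the last factor is the Jones polynomial of the right-handed trefoil.
\end{example}

\begin{example}
The figure-eight knot $(\sigma_1\sigma_2^{-1})^2$ has writhe $0$ and five states. Up to a common sign, their weights are $-t^{-1},1,-t,1,1$, and in this order
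\[\bigl(\langle\cS,\cS'\rangle\bigr)=\begin{pmatrix}0&-1&0&1&1\\1&0&1&0&2\\-2&-1&0&1&-1\\-1&-2&-1&0&0\\-1&0&1&2&0\end{pmatrix}.\]
The $25$ pairs of states give the Links--Gould polynomial
\[t^2+t^{-2}-3(q+q^{-1})(t+t^{-1})+2q^2+7+2q^{-2}.\]
At $t=1$, the $125$ triples give the Jones polynomial $q^4-q^2+1-q^{-2}+q^{-4}$.
\end{example}

\begin{example}
The Hopf link $\sigma_1^2$ has the two states $(E,S)$ and $(N,E)$, and $p_2$ is the first crossing point. Here $F^q_{T(i)^3}=1+[3]y+[3]y^2+y^3$ and $\chi_3=0$. The full sum vanishes at $y=-1$, which shows that the boundedness condition is needed for links. The bounded terms are the first two, and they give $1-[3]=-q^3(q^{-1}+q^{-5})$. The last factor is the Jones polynomial of the positive Hopf link.
\end{example}

\end{document}
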